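\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\hH{{\hat H}}
\def\hy{{\hat y}}
\def\hn{{\hat n}}
\def\cO{{\cal O}}
\def\Ecl{E_{\rm cl}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\ket#1{{\vert #1\rangle}}
\def\brak#1#2{{\langle #1\vert #2\rangle}}
\def\eval#1#2#3{{\langle #1\vert #2\vert #3\rangle}}

\begin{document}

\title{SPIN TUNNELLING WITH POLYNOMIAL ANISOTROPY\\ AND THE SELECTION OF INSTANTONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the tunnel splitting of a large easy-axis spin whose transverse anisotropy is an arbitrary polynomial of small but fixed strength. We prove that, for ground and excited doublets, the splitting is a sum over complex paths with relative error $O(1/j)$ in each term. A geometric rule selects the paths and gives their prefactors. For the Fe$_8$ Hamiltonian with fourth-order anisotropy, the oscillations in the splitting end at a single crossover field. Beyond it the splitting comes from a continuous instanton. The boundary jump instanton previously used in this regime overestimates the splitting by a factor exponential in $j$.
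\end{abstract}

\maketitle

\section{Introduction}

The tunnel splitting of the molecular magnet Fe$_8$ oscillates when a field is applied along the hard axis \cite{ws}. The oscillation had been predicted from the interference of two instantons \cite{garg93}. A model with quadratic anisotropy has ten quenching points at positive field, however, and only four are seen. The difference is due to a very small fourth-order term in the Hamiltonian.

For quadratic models the semiclassical theory is in good order. Garg, Kochetov, Park and Stone \cite{gkps} showed how to extract both the exponent and the prefactor from the coherent-state path integral, and their answers agree with those of other methods \cite{enz,belinicher,garg01}. Their formula gives the weight of an instanton whose ends lie on the real sphere. It does not say which instantons should be summed, and they noted that fourth-order anisotropy produces further solutions to which it does not apply.

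These solutions were studied by Ke\c{c}ecio\u{g}lu and Garg \cite{kg1,kg2}, who proposed that the oscillations stop when a third, non-interfering, instanton becomes dominant. They identified it with a path that jumps off the real sphere at each end. Its prefactor was not calculated, but was set equal to the others and fitted. The missing degeneracies have since been traced to points off the hard axis \cite{bruno,li}, and the jump instanton is still the explanation quoted for their absence on the axis \cite{tabrizi}. The rigorous work that we know of does not settle the matter. It provides exponentially accurate quasimodes for a class of operators that includes spin Hamiltonians \cite{deleporte}, and sharp splittings for some special pseudodifferential operators \cite{duraffour}.

In the present paper we solve the problem for any polynomial transverse anisotropy that is weak compared with the axial one. The strength is held fixed as $j\to\infty$, so the answer is not that of lowest-order perturbation theory \cite{garanin}. We find that the crossover proposed in \cite{kg1,kg2} does occur, but that the jump instanton has the wrong action. It is a fragment of a continuous instanton, and the splitting is governed by the whole of this path.

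The method is to regard the splitting as an instability gap of a Hill equation. That such gaps are controlled by complex turning points is known from the work of Grigis \cite{grigis}, and the idea goes back to the theory of above-barrier reflection \cite{pk}. What has to be supplied is the reduction of the spin problem to a second-order equation, and the normalization of the states.

In the next section we describe the Hamiltonians and state the result. Sections three to five contain the proof, with some classical geometry left to the appendix. In section six we specialize to low-lying doublets and compare with \cite{gkps}, and in section seven we treat the quartic model of Fe$_8$.

\section{The Hamiltonian and its Instantons}

We put $\hbar=1/(j+\frac12)$ and $\hat{\bf n}=\hbar\hat{\bf J}$, and consider
\be
\hH=-\hn_z^2+V(\eps\hn_+,\eps\hn_-),\qquad
V(x,w)=\sum_{1\le p+q\le d}v_{pq}x^pw^q,\qquad v_{qp}=v_{pq}^*.
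\label{ham}
\ee
Each monomial is symmetrized over the orderings of its factors. The linear terms describe a transverse field in any direction. The classical energy $H$ is the same function of a unit vector ${\bf n}$. For small $\eps$ it has two wells, which are exchanged by $n_z\to-n_z$. The quantum version of this reflection is the antiunitary map $\Theta\sum c_m\ket m=\sum c_m^*\ket{-m}$, which commutes with $\hH$.

Number the eigenvalues upwards from zero, and let $\Delta_n$ be the difference between eigenvalues $2n+1$ and $2n$. We write
\be
\mu=j-n,\qquad y_0=\hbar\mu=1-\hbar(n+\tfrac12).
\ee
Let $\Ecl(y_0)$ be the energy of the real orbit in the northern well that encloses area $2\pi(1-y_0)$. Its frequency is $\omega=-d\Ecl/dy_0$.

On the complexified sphere we use the coordinates $y=n_z$ and $t=\ln n_+$. With
\be
x=\eps e^t,\qquad s=\eps e^{-t},
\ee
the energy is $H=-y^2+V(x,s(1-y^2))$. If $\eps\to0$ at fixed $x$ then $s\to0$. Two sheets $\pm y(t)$ of the curve $H=\Ecl$ remain finite in this limit, and on them $y^2$ tends to
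\be
Q_0(x)=y_0^2+P(x),\qquad P(x)=V(x,0).
\ee
We assume that $P\not\equiv0$. The zeros of $y^2$ are the turning points, where a complex path can cross from one hemisphere to the other.

Now measure lengths in the $x$ plane with the metric $|Q_0|^{1/2}|dx|/|x|$. The origin is infinitely far away, but differences of distance from it are finite. We call a zero of $Q_0$ {\it nearest\/} if no other zero is closer to the origin. An equivalent description uses
\be
\xi_0(x)=y_0\ln x+\int_0^x\left(\sqrt{Q_0}-y_0\right)\frac{dx}{x}.
\label{xi0}
\ee
The inverse function $x(\xi_0)$ has period $2\pi iy_0$, and continues to a maximal half plane $\re\xi_0<\ell$ without meeting a zero of $Q_0$. The nearest zeros $x_a$ are those reached on the boundary of this half plane, and each is reached once per period. These are standard properties of quadratic differentials \cite{strebel}, and we derive them in the appendix.

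For $\eps>0$ we write $x_a$ for the corresponding zero of $y^2$. A bar will denote the average over a period $t\to t+2\pi i$, taken at $|n_+|$ of order one. The area condition is equivalent to $\bar y=y_0$ (see the appendix). Let $\xi=\int y\,dt$, normalized so that $\xi-y_0t$ has zero average. Let $\xi_a$ be its value at $x_a$, reached along the path just described. The Wess-Zumino one-form is
\be
in_z\,d\phi=d[\xi+G(y)],\qquad G(y)={\rm artanh}\,y-y,
\ee
where $\phi$ is the azimuth. It is imaginary on the real sphere, so $\re(\xi+G)$ has a constant value $\Xi$ on the real orbit. We define
\be
S_a=2\xi_a-2\Xi.
\label{action}
\ee
Apart from an imaginary constant common to all $a$, this is the action of the path that runs from the northern orbit to $x_a$ and then on to the southern orbit. The period of $\xi$ does not affect $e^{-S_a/\hbar}$, because $2\mu$ is an integer.

\medskip
\noindent{\bf Theorem.} {\it Fix a polynomial $V_*$ and a number $0<y_*\le1$. Suppose that, for $(V,y_0)=(V_*,y_*)$, the nearest zeros of $Q_0$ are simple. Then there is an $\eps_0>0$ such that, as $j\to\infty$,
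\be
\Delta_n=\frac{\hbar\omega}{\pi}\,g_n\left|\sum_a e^{-S_a/\hbar}\,[1+O(\hbar)]\right|,\qquad
g_n=\frac{\sqrt{2\pi}}{n!}\left(\frac{n+\frac12}{e}\right)^{n+\frac12},
\label{main}
\ee
uniformly for $0<\eps\le\eps_0$ and for $(V,y_0)$ in a neighbourhood of $(V_*,y_*)$, with $d$ fixed. The sum is over the continuations of the zeros that are nearest at $(V_*,y_*)$. If the $v_{pq}$ are real, the formula without the modulus gives $E_{\rm odd}-E_{\rm even}$, the parity being that under $\ket m\to\ket{-m}$.}
\medskip

The factor $g_n$ is Furry's correction \cite{furry}, familiar from the particle in a double well. The choice $y_*=1$ covers the low-lying doublets, and $y_*<1$ covers those with $n$ proportional to $j$. Since the estimate is uniform, it also holds where one instanton takes over from another.

Below, $K$ denotes a constant independent of $j$ and $\eps$, whose value may change from line to line. Sections III and V use only that $y_0$ is bounded away from zero. The hypothesis on the zeros enters through section IV.

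\section{Reduction to Hill's Equation}

\subsection{Spin operators on a circle}

We use a representation of Dyson-Maleev type on the functions $e^{mt}$, $m\in j+\mathbb Z$:
\be
\hn_z=\hy\equiv\hbar\partial_t,\qquad \hn_+=e^t,\qquad
\hn_-=e^{-t}\left[1-(\hy-\tfrac12\hbar)^2\right].
\ee
Thus $\hn_-e^{mt}=\hbar^2(j+m)(j-m+1)e^{(m-1)t}$. The subspaces $m\ge-j$ and $m>j$ are both invariant. Their quotient is the spin Hilbert space, with
\be
e^{mt}=N_m^{1/2}\ket m,\qquad N_m=\hbar^{2m}\frac{(j+m)!}{(j-m)!}=\frac1{N_{-m}},\qquad K^{-j}\le N_m\le K^j.
\ee
We write $[u]$ for the spin state formed from the terms of $u$ with $|m|\le j$. If $u$ and $v$ have no terms with $m<-j$, then
\be
(u,v)\equiv\overline{uv}=\brak{\Theta[u]}{[v]}.
\label{pairing}
\ee

The Hamiltonian becomes a differential operator
\be
L=-\hy^2+P(x)+sW(x,s,\hbar,\hy),
\ee
where $W$ is a polynomial with $\hy$ ordered to the right. At $\hbar=0$ its symbol is $H$. The operators $\hn_z^2$ and $\hn_\pm$ are even under $(\hbar,\hy)\to(-\hbar,-\hy)$, and are symmetric with respect to $(\ ,\ )$. Because the monomials are symmetrized, $L$ has both these properties.

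We will work with power series $a=\sum a_{pq}x^ps^q$, and the submultiplicative norm $\|a\|=\sum|a_{pq}|R^p\eta^q$. Since $x^ps^q=\eps^{p+q}e^{(p-q)t}$, we call $p+q$ the degree and $p-q$ the frequency of a term. The derivative $\partial_t$, also written as a prime, multiplies each term by its frequency. It is bounded if we allow the radii $R$, $\eta$ to shrink by a fixed factor, which we do a finite number of times without comment.

Suppose that $\|a\|\le K^j$, and that $a$ has no terms of degree less than $k\le3j$. Then $|a|\le K^j|\eps|^k$ for $|\re t|\le1$ and small complex $\eps$. We denote such a bound by $\cO(\eps^k)$. When $k$ is at least a fixed multiple of $j$, and $\eps_0$ is small enough, the bound is exponentially small, even after multiplication by a further $K^j$. We then call it {\it negligible}.

\subsection{The second-order equation}

Let $u$ obey
\be
\hy^2u=\alpha\,\hy u+\beta u.
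\label{second}
\ee
Eliminating the higher derivatives gives $(L-E)u=(r_0+r_1\hy)u$, with
\be
r_0=P-E-\beta+sR_0,\qquad r_1=-\alpha+sR_1.
\ee
Here $R_0$ and $R_1$ are fixed polynomials in $x$, $s$, $\hbar$, $(\hbar\partial_t)^k\alpha$ and $(\hbar\partial_t)^k\beta$.

We solve $r_0=r_1=0$ modulo terms of degree greater than $3\mu$. In this quotient algebra $\hbar\partial_t$ has norm at most $3$. Take $R$ as large as desired, and then $\eta$ small. For $|E|\le2$ the map $(\alpha,\beta)\mapsto(sR_1,P-E+sR_0)$ is a contraction of the unit ball about $(0,P-E)$. Its fixed point is a pair of polynomials $\alpha$, $\beta$, analytic in $E$ and bounded uniformly in $j$. The remainders $r_0$, $r_1$ have bounded norm and contain only terms of degree greater than $3\mu$. They are therefore exponentially small once the radii are reduced.

For two solutions of (\ref{second}) the Wronskian ${\cal W}=u_1\hy u_2-u_2\hy u_1$ obeys $\hbar{\cal W}'=\alpha{\cal W}$. Since $L$ is symmetric, Lagrange's identity expresses $u_1Lu_2-u_2Lu_1$ as the derivative of an antisymmetric bilinear form. On eliminating the higher derivatives this form becomes a multiple of ${\cal W}$, so
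\be
u_1Lu_2-u_2Lu_1=-\hbar(c\,{\cal W})',\qquad c=1+O(s).
\ee
The coefficient $c$ is a polynomial in the same quantities as $R_0$. The left side equals $r_1{\cal W}$, and hence $r_1=-(\hbar c'+\alpha c)$. It follows that
\be
\alpha=2\hbar\chi',
\ee
where $\chi$ is the series $-\frac12\ln c$ truncated at degree $3\mu$. In particular $\alpha=O(\hbar)$. The substitution $u=e^\chi v$ now turns (\ref{second}) into the Hill equation
\be
\hbar^2v''=Qv,\qquad Q=\beta+\tfrac14\alpha^2-\tfrac12\hbar\alpha'=P-E+O(s).
\ee

Both $r_0$ and $c$ are even under $(\hbar,\alpha)\to(-\hbar,-\alpha)$. At $\hbar=\alpha=0$ they equal $H-E$ and $-\partial H/\partial(y^2)$, evaluated at $y^2=\beta$. Consequently
\be
Q=y^2+O(\hbar^2),\qquad e^{-2\chi}=-\frac{\partial_yH}{2y}+O(\hbar^2),
\label{Qchi}
\ee
where $y^2$ is the finite root of $H=E$.

\subsection{Two approximate eigenfunctions}

We next seek a solution $\exp(\hbar^{-1}\int Y\,dt)$ in which $Y$ is periodic and $\bar Y=y_0$. Put $Y=y_0+Z$ and $E=-y_0^2+E_1$. We take $E_1$ to be a series in $xs=\eps^2$, and allow in $Z$ only the nonzero frequencies $k\ge-3\mu/2$. The Riccati defect is
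\be
\rho\equiv\hbar Y'+Y^2-Q=(2y_0+\hbar\partial_t)Z+E_1-(Q+E-Z^2).
\ee
We require that all components of $\rho$ with $k\ge-3\mu/2$ vanish. On these frequencies $2y_0+\hbar k\ge y_0/2$, and also $Q+E=P+O(s)$. The condition is therefore a contraction for $(Z,E_1)$, in a norm with sufficiently small radii $R_1$, $\eta_1$. It has a small solution with no constant term.

What remains of $\rho$ has bounded norm and frequencies below $-3\mu/2$. At fixed $\eps$ it is thus a power series in $s=\eps^2/x$ alone. It continues to all larger $|x|$, and is exponentially small for $|s|\le\eta_1/2$.

Iterating the Riccati equation gives $Y=y-\hbar y'/2y+O(\hbar^2)$. Averaging, we find $\bar y=y_0+O(\hbar^2)$, so that
\be
E=\Ecl+O(\hbar^2).
\label{BS}
\ee
From now on $y$ is evaluated at $\Ecl$. Let $\partial_t^{-1}$ denote the primitive with zero average. Then
\be
v_+\equiv\exp\left\{\mu t+\hbar^{-1}\partial_t^{-1}Z+\tfrac12\overline{\ln(y_0/y)}\right\}
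=\sqrt{\frac{y_0}{y}}\;e^{\xi/\hbar}\,[1+O(\hbar)]
\label{vplus}
\ee
is an exact solution of
\be
\hbar^2v''=(Q+\rho)v.
\label{hill}
\ee

To get a second solution we expand $v_+^{-2}=\sum_kb_ke^{kt}$, with $k$ an integer, and define
\be
\tau=b_0=\frac1{2\pi i}\oint\frac{dt}{v_+^2},\qquad
v_-=-2\mu\,v_+\sum_{k\ne0}\frac{b_k}{k}e^{kt}.
\label{tau}
\ee
The combination $v_--2\mu\tau tv_+$ solves (\ref{hill}) exactly.

Put $f_\pm=e^\chi v_\pm$. Each of $e^{\mp\mu t}f_\pm$ is a power series with constant term $1$ and norm at most $K^j$. The quantity $\tau e^{2\mu t}$ is a series of frequency $2\mu$ with the same bound, so $\tau=\cO(\eps^{2\mu})$. Replacing $\beta$ by $\beta+\rho$ in $r_0$ and $r_1$, we obtain
\be
(L-E)f_+=e^{\mu t}I_+,\qquad (L-E)f_-=2\mu\tau[L,t]f_++e^{-\mu t}I_-.
\label{resid}
\ee
The series $I_\pm$ have norm at most $K^j$, and each of their terms has either $p+q>3\mu$ or $q>3\mu/2$.

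We will need the product $X=v_+v_-$. By (\ref{tau}) it obeys
\be
(2Y-\hbar\partial_t)X=2y_0(1-\tau v_+^2).
\ee
Modulo terms of degree greater than $\mu$, the right side is $2y_0$ and the operator on the left has a bounded inverse. The part of $X$ up to degree $\mu$ is therefore bounded, and the rest is negligible. Iteration gives $X=y_0/y+O(\hbar^2)$. With (\ref{Qchi}) and (\ref{vplus}) this yields
\be
f_+f_-=-\frac{2y_0}{\partial_yH}+O(\hbar^2),\qquad
\frac{f_-}{f_+}=e^{-2\xi/\hbar}\,[1+O(\hbar)],
\label{product}
\ee
for $|\re t|\le1$. These estimates hold in a complex disc of $\eps$, so they may be differentiated with respect to $\eps$.

The average of $1/\partial_yH$ is $dy_0/d\Ecl=-1/\omega$. Hence
\be
(f_+,f_-)=2y_0/\omega+O(\hbar^2).
\label{overlap}
\ee
We also have $[L,t]f_+=\hbar[\partial_yH+O(\hbar)]f_+$. On pairing (\ref{resid}) with $f_-$ we therefore find
\be
(f_-,(L-E)f_-)=-4y_0^2\,\tau\,[1+O(\hbar)]+\cO(\eps^{3\mu}).
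\label{element}
\ee
To see the last term, note that the average picks out frequency $2\mu$ from $e^{\mu t}f_-I_-$. A term with $p-q=2\mu$ and $q>3\mu/2$ has degree greater than $5\mu$, and all other terms present have degree greater than $3\mu$.

\section{Dealing with the Turning Points}

We evaluate $\tau$ by pushing the contour in (\ref{tau}) outwards. The integrand is the derivative of a ratio of two solutions of (\ref{hill}), so zeros of $v_+$ leave no residue.

Consider first the limit $\eps=0$ at $(V_*,y_*)$. For some $\sigma>0$ the function $x(\xi_0)$ continues to $\re\xi_0<\ell+3\sigma$, cut along horizontal lines running to the right from the turning points. As the zeros are simple, $x$ is a regular function of $(\xi_0-\xi_0(x_a))^{2/3}$ near each of them. We take $\sigma$ small compared with their separation, and $R$ large enough to contain this region with room to spare.

The function $\xi+y_0\ln\eps$ depends analytically on $V$, $y_0$ and $\eps^2$, and reduces to $\xi_0$ at $\eps=0$. The same picture therefore holds for nearby parameters, to the right of a fixed vertical line on which (\ref{vplus}) is valid. We restrict the parameters so that the turning points move by less than $\sigma/10$.

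We use the Liouville-Green theorem \cite{olver} in the following form. Suppose that $\hbar^2v''=[y^2+O(\hbar^2)]v$ on a path of bounded length, which keeps away from the zeros of $y$ and along which $\re\xi$ does not decrease. If
\be
v=y^{-1/2}e^{\xi/\hbar}[1+O(\hbar)],\qquad \hbar v'=y^{1/2}e^{\xi/\hbar}[1+O(\hbar)]
\ee
at the start of the path, then the same holds all along it. The theorem also holds with the signs of $\xi$ and $v'$ reversed.

Every point of the cut region outside discs of radius $\sigma/2$ about the $\xi_a$ can be reached by such a path. We move horizontally, and go round a disc if it is in the way. Thus (\ref{vplus}) holds at all these points.

Now write $\xi-\xi_a=\sigma e^{i\vartheta}$. One circuit of $x_a$ corresponds to an increase of $3\pi$ in $\vartheta$. The upper and lower edges of the cut are at $\vartheta=0$ and $\vartheta=2\pi$. The theorem supplies three exact solutions, whose forms up to factors $1+O(\hbar)$ are
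\be
\begin{array}{ll}
w_0=y^{-1/2}e^{(\xi-\xi_a)/\hbar}, &\quad 0\le\vartheta\le2\pi,\\
w_1=y^{-1/2}e^{-(\xi-\xi_a)/\hbar}, &\quad -\pi\le\vartheta\le\pi,\\
w_2=y^{-1/2}e^{-(\xi-\xi_a)/\hbar}, &\quad \pi\le\vartheta\le3\pi.
\end{array}
\ee
Here $w_0=y_0^{-1/2}e^{-\xi_a/\hbar}v_+$, while $w_1$ and $w_2$ are started at the midpoints of their ranges.

Let $W_{ik}=w_iw_k'-w_i'w_k$. Evaluating at $\vartheta=\pi/2$ and $3\pi/2$ gives $W_{01}$ and $W_{02}$. For $W_{12}$ we use the point $\vartheta=-\pi/2$, which is also $\vartheta=5\pi/2$. In a full circuit $\xi-\xi_a$ changes sign and $y^{-1/2}$ is multiplied by $-i$. Again up to factors $1+O(\hbar)$, we get
\be
W_{01}=W_{02}=-\frac2\hbar,\qquad W_{12}=-\frac{2i}\hbar.
\ee

A primitive of $w_0^{-2}$ is $w_2/(W_{02}w_0)$. At $\vartheta=2\pi$ it is $O(e^{-2\sigma/\hbar})$. At $\vartheta=0$ we substitute $w_2=(W_{02}w_1-W_{12}w_0)/W_{01}$, and the $w_1$ term is equally small. Therefore
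\be
\int_{\vartheta=2\pi}^{\vartheta=0}\frac{dt}{w_0^2}
=-\frac{W_{12}}{W_{01}W_{02}}+O(e^{-2\sigma/\hbar})=\frac{i\hbar}2[1+O(\hbar)].
\ee
We complete the contour by joining successive cuts with straight lines. On these $\re\xi$ exceeds every $\re\xi_a$ by at least $\sigma/2$, so their contribution is relatively exponentially small. The result is
\be
\tau=\frac{\hbar}{4\pi y_0}\sum_ae^{-2\xi_a/\hbar}\,[1+O(\hbar)].
\label{tauresult}
\ee

\section{Extracting the Energy Splitting}

We now return to the spin, take $\eps$ real, and set $\psi_\pm=[f_\pm]$.

\subsection{The doublet}

The parts of $f_\pm$ with $m<-j$ are $\cO(\eps^{3\mu/2})$. To see this, project (\ref{resid}) onto $m<-j$. The terms with $m\ge-j$ drop out, because they span an invariant subspace. The right sides vanish below order $\eps^{3\mu/2}$. At $\eps=0$ the operator $L-E$ is diagonal, with entries $\hbar^2(\mu^2-m^2)$ that are nonzero for $m<-j$. The claim follows by induction on the power of $\eps$.

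It follows that
\be
(\hH-E)\psi_\pm=\cO(\eps^{3\mu/2}).
\label{quasi}
\ee
The discarded part of $f_-$, and its image under $L-E$, are both $\cO(\eps^{3\mu/2})$. So is $(L-E)f_-$. As $L$ is symmetric, (\ref{pairing}) gives
\be
\eval{\Theta\psi_-}{\hH-E}{\psi_-}=(f_-,(L-E)f_-)+\cO(\eps^{3\mu}).
\label{spinelement}
\ee
From (\ref{overlap}) we have $K^{-j}\le\|\psi_\pm\|\le K^j$. The coefficient of $e^{mt}$ in $f_\pm$ is $\cO(\eps^{|m\mp\mu|})$, and so
\be
\brak{\Theta\psi_-}{\psi_-}=\cO(\eps^{2\mu}),\qquad \brak{\psi_+}{\psi_-}=\cO(\eps^{2\mu}).
\label{ortho}
\ee
Equation (\ref{quasi}) implies that $\im E=\cO(\eps^{3\mu/2})$. By (\ref{ortho}) we may replace $E$ by its real part in (\ref{quasi}), and on the left of (\ref{spinelement}), without changing the errors.

We must check that no other level lies close to $E$. Construct $\psi_-$ and $\Theta\psi_-$ for every $\mu$ with $\hbar\mu\ge y_*/2$. By (\ref{BS}) the energies of successive pairs differ by $\hbar\omega+O(\hbar^2)$. Equations (\ref{quasi}) and (\ref{ortho}) then show that the normalized states are orthonormal up to negligible errors. Let $\Pi(\eps)$ be the orthogonal projector onto their span. The operator $(1-\Pi)\hH\Pi$ is negligible and $\|\dot\Pi\|\le K^j$, where the dot means $d/d\eps$.

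Take a unit vector with $\Pi\varphi=0$, and carry it back to $\eps=0$ by Kato's equation $\dot\varphi=-\dot\Pi\varphi$ \cite{kato}. This preserves its norm and the condition $\Pi\varphi=0$, and $\dot\varphi$ lies in the range of $\Pi$. The rate of change of $\eval\varphi\hH\varphi$ is thus at most $\|d\hH/d\eps\|$ plus a negligible term, and is bounded uniformly in $j$. At $\eps=0$ the energy of $\varphi$ exceeds $-y_*^2/4$. Hence it exceeds $-y_*^2/4-K\eps$ at the original $\eps$. The spectrum below $-y_*^2/2$ therefore consists exactly of the doublets we have constructed, and our $E$ belongs to the $n$th.

Now project $\psi_-$ and $\Theta\psi_-$ onto this doublet. The parts removed are $\cO(\eps^{3\mu/2})$, and change the matrix elements of $\hH-E$ by $\cO(\eps^{3\mu})$. The normalized Gram matrix is $1+\cO(\eps^{2\mu})$. The matrix of $\hH-E$ is $\cO(\eps^{3\mu/2})$, and its diagonal entries are equal by the symmetry $\Theta$. Thus
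\be
\Delta_n=2|T|+\cO(\eps^{3\mu}),\qquad
T=\frac{\eval{\Theta\psi_-}{\hH-E}{\psi_-}}{\|\psi_-\|^2}.
\label{twolevel}
\ee
When the $v_{pq}$ are real so is $\psi_-$, and then $E_{\rm even}-E_{\rm odd}=2T+\cO(\eps^{3\mu})$.

\subsection{The normalization}

It remains to find $\|\psi_-\|$. We can avoid any matching near the bottom of the well by differentiating with respect to $\eps$.

Up to negligible errors, $\Theta\psi_+$ lies in the doublet and is orthogonal to $\Theta\psi_-$. It is therefore parallel to $\psi_-$, and to the same accuracy
\be
\frac{d}{d\eps}\ln\|\psi_-\|^2=2\re\frac{\brak{\Theta\psi_+}{\dot\psi_-}}{\brak{\Theta\psi_+}{\psi_-}}
=2\re\frac{(f_+,\dot f_-)}{(f_+,f_-)}.
\ee
We have $2f_+\dot f_-=\partial_\eps(f_+f_-)+f_+f_-\,\partial_\eps\ln(f_-/f_+)$. Using (\ref{product}), we obtain
\be
\frac d{d\eps}\ln\frac{\|\psi_-\|^2}{|(f_+,f_-)|}=-\frac2\hbar\re\langle\partial_\eps\xi\rangle+O(\hbar).
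\label{dnorm}
\ee
The derivative $\partial_\eps$ is taken at fixed $t$ and $y_0$, and the brackets denote the average over a period with weight $1/\partial_yH$. In the appendix we prove the classical identity
\be
\re\langle\partial_\eps\xi\rangle=d\Xi/d\eps.
\label{classical}
\ee

At $\eps=0$ we have $(f_+,f_-)=1$ and $\|\psi_-\|^2=1/N_\mu$. The real orbit is then $y=y_0$, $|n_+|^2=1-y_0^2$, and so
\be
2\Xi(0)=(1+y_0)\ln(1+y_0)-(1-y_0)\ln(1-y_0)-2y_0.
\label{Xi0}
\ee
Expressing the two factorials in $N_\mu$ through the definition of $g_n$ gives, exactly,
\be
N_\mu=\frac{g_n}{g_{2j-n}}\,e^{2\Xi(0)/\hbar}.
\ee
By Stirling's formula $g_{2j-n}=1+O(\hbar)$. Integrating (\ref{dnorm}) and using (\ref{overlap}), we find
\be
\|\psi_-\|^2=\frac{2y_0}{\omega g_n}\,e^{-2\Xi/\hbar}\,[1+O(\hbar)].
\label{norm}
\ee

Combining (\ref{element}), (\ref{tauresult}), (\ref{spinelement}) and (\ref{norm}) now gives
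\be
T=-\frac{\hbar\omega}{2\pi}\,g_n\sum_ae^{-S_a/\hbar}\,[1+O(\hbar)]+\cO(\eps^{3\mu}).
\ee
Since $\re S_a=-2y_0\ln\eps+O(1)$, each term of the sum has modulus at least $K^{-j}\eps^{2\mu}$. The errors $\cO(\eps^{3\mu})$ are negligible in comparison. With (\ref{twolevel}) this completes the proof of the theorem.

\section{Low-Lying Doublets and the Biaxial Model}

For fixed $n$ we can write (\ref{main}) in terms of instantons that join the two minima. Both $\xi_a$ and, by (\ref{classical}), $\Xi(\eps)-\Xi(0)$ are analytic in $y_0$ at $y_0=1$. The only singular term in $S_a$ is the logarithm in (\ref{Xi0}). Hence
\be
\frac{S_a}\hbar=\frac{S_a^0}\hbar-(n+\tfrac12)\ln\frac{eF_a}{n+\frac12}+O(\hbar),
\ee
where $S_a^0$ is the action at $y_0=1$, and $\hbar F_a$ is independent of $j$ and $n$. The splitting becomes
\be
\Delta_n=\sqrt{\frac2\pi}\,\frac{\hbar\omega}{n!}\left|\sum_aF_a^{\,n+\frac12}\,e^{-S_a^0/\hbar}\,[1+O(\hbar)]\right|.
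\label{low}
\ee
Expanding (\ref{xi0}) and (\ref{Xi0}) about $y_0=1$, we find
\begin{align}
S_a^0&=2\ln\frac{e\,x_a}{2\eps}+2\int_0^{x_a}\left(Q_0^{1/2}-1\right)\frac{dx}x+O(\eps^2),\label{S0}\\
\ln F_a&=2\ln\frac{x_a}{\eps}-\ln2\hbar+2\int_0^{x_a}\left(Q_0^{-1/2}-1\right)\frac{dx}x+O(\eps^2),\label{F0}
\end{align}
where $Q_0=1+P$. The $O(\eps^2)$ terms are classical, and are fixed by (\ref{action}). Those in $S_a^0$ must be kept when $j\eps^2$ is not small.

As a check, take the biaxial model in a hard-axis field, for which $P=-bx+x^2$. For $0\le b<2$ the turning points are $x_{1,2}=\frac12(b\pm i\sqrt{4-b^2})$. The integrals are elementary, and to leading order in $\eps$
\be
S_1^0=\ln\frac4{\eps^2(4-b^2)}-\frac b2\ln\frac{2+b}{2-b}+i\pi\left(1-\frac b2\right),\qquad
F_1=\frac{8e^{i\pi}}{\hbar\eps^2(4-b^2)}.
\ee
The quantities for $x_2$ are the complex conjugates. Thus
\be
\Delta_0\approx\sqrt{\frac8\pi}\,\hbar\omega\,|F_1|^{1/2}\,e^{-\re S_1^0/\hbar}\left|\cos\left(\pi j-\frac{\pi b}{2\hbar}\right)\right|.
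\ee
In the notation of \cite{gkps} the level spacing $\hbar\omega$ is called $\omega$, and to this order $1-\lambda=4\eps^2$ and $jh/\sqrt{1-\lambda}=b/2\hbar$. The prefactor, exponent and phase then agree with the $F$, $\Gamma_0$ and $\Lambda$ found there. This includes the shift $j\to j+\frac12$, which in the path integral comes from the Solari-Kochetov phase.

\section{Application to Fe$_8$}

The model that fits the experiments is \cite{ws,kg2}
\be
-k_2\hat J_z^2+(k_1-k_2)\hat J_x^2-C(\hat J_+^4+\hat J_-^4)-g\mu_BH_x\hat J_x.
\ee
We drop a constant and divide by $D/\hbar^2$, where $D=\frac12(k_1+k_2)$. This gives (\ref{ham}) with $V=P(x)+P(w)$ and
\be
P(x)=-bx+x^2-\gamma x^4,\qquad
\eps^2=\frac{k_1-k_2}{4D},\qquad \eps b=\frac{\hbar g\mu_BH_x}{2D},\qquad \gamma\eps^4=\frac{C}{\hbar^2D}.
\ee
The parameters quoted in \cite{kg2} correspond to $\eps^2\approx0.08$ and $\gamma\approx1.8$. The quartic term is therefore comparable with the quadratic one at the turning points. We consider the ground doublet, with $\gamma>1/12$, $b$ in any bounded interval $[0,B]$, and $\eps$ sufficiently small.

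\subsection{The crossover}

The real zeros of $Q_0=1+P$ solve $b=x^{-1}+x-\gamma x^3$. The derivative of the right side is at most $1-2\sqrt{3\gamma}<0$. There is thus one simple positive zero $x_3$ and one simple negative zero $x_4$. The other two are $x_1$, in the upper half plane, and $x_2=x_1^*$.

Let $\xi_{0a}=\xi_0(x_a)$, the path being the real axis for $x_3$ and $x_4$, and any path in the upper half plane for $x_1$. As a function of $\kappa=e^{\xi_0}$, $x$ is one-to-one on the closed disc $|\kappa|\le e^\ell$ and commutes with complex conjugation. Whenever one of these zeros is nearest it is therefore reached along the stated path, and $\re\xi_{0a}=\ell$.

For $b>0$ and $u>0$ we have $Q_0(-u)>Q_0(u)$. Hence $\re\xi_{04}>\xi_{03}\ge\ell$, and $x_4$ is not nearest. For $b=0$ the zero $x_1$ is imaginary, and $Q_0(iu)<Q_0(\pm u)$. In this case only $x_1$ and $x_2$ are nearest.

For $b\ge2$ we write
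\be
Q_0=(1-\tfrac12bx)^2-(\tfrac14b^2-1)x^2-\gamma x^4.
\label{square}
\ee
This shows that $Q_0$ has no zero in $|x|<x_3$, and that $Q_0^{-1/2}$ has positive Taylor coefficients. So does $x(\kappa)$, since $\kappa\,dx/d\kappa=xQ_0^{-1/2}$. It follows that $|x(\kappa)|<x(e^\ell)\le x_3$ at every point of the closed disc other than $\kappa=e^\ell$. In this case only $x_3$ is nearest.

To see what happens in between, we differentiate:
\be
\frac d{db}(\xi_{01}-\xi_{03})=-\frac12I,\qquad I=\int_{x_3}^{x_1}\frac{dx}{\sqrt{Q_0}}.
\ee
The numbers $2I$ and $2I^*$ are the periods of an elliptic curve over two cycles that intersect once. They are linearly independent over the reals, so neither $\re I$ nor $\im I$ can vanish. Thus $\re\xi_{01}-\xi_{03}$ and $\theta(b)=\im\xi_{01}$ are both strictly monotonic. At $b=0$ we have $\theta=\pi/2$ and $d\theta/db<0$.

By the stability noted in section IV, the set of $b$ for which a given zero is nearest is closed. The sets for $x_1$ and $x_3$ cover the half line, so they must meet. They can do so only where $\re\xi_{01}=\xi_{03}$. We conclude that there is exactly one crossover field $b_c(\gamma)$, and that
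\be
0<b_c<2,\qquad 0<\theta(b_c)<\pi/2.
\ee
Below $b_c$ the complex pair is nearest, and above it $x_3$ is nearest.

Uniformly on $[0,B]$ we therefore have
\be
E_{\rm odd}-E_{\rm even}=\sqrt{\frac2\pi}\,\hbar\omega\sum_{a=1}^3F_a^{1/2}e^{-S_a^0/\hbar}\,[1+O(\hbar)].
\label{fe8}
\ee
The first two terms are complex conjugates and the third is positive. A term that is not nearest is absorbed in the error of the others. For small $\eps$ the actions cross at a field $b_c(\eps)=b_c+O(\eps^2)$. Below $b_c(\eps)-K\hbar$ the splitting is quenched in every half-period of the oscillating terms. Between $b_c(\eps)+K\hbar$ and $B$ it never vanishes. The number of half-periods before the crossover is
\be
j\left[1-\frac{2\theta(b_c)}\pi+O(\eps^2)\right]+O(1).
\ee
In the biaxial model $\theta=\frac\pi2(1-b/2)$ falls all the way to zero, and the number is $j$. The quartic term removes a finite fraction of the oscillations.

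\subsection{The jump instanton}

At the minimum energy, the path through $x_3$ has $n_+$, $n_-$ and $n_z$ all real. It leaves the northern minimum along $y=\sqrt{Q_0}+O(\eps^2)$, turns at $x_3$, and returns with the opposite sign of $y$. The imaginary-time equations of motion are real in these variables, and the path contains no fixed point other than its ends. It is an ordinary continuous instanton, which begins and ends on the real sphere.

The jump instantons of \cite{kg1,kg2} are constructed differently. The path leaves the minimum along a complex line on which one stereographic coordinate is constant, and jumps to another point where this line meets the energy curve. It then follows the curve, and ends with a second jump. The boundary term in the action, Eq.~(2.15) of \cite{kg2}, is the integral of the kinetic one-form along the two lines. The total action is therefore the Wess-Zumino action of the broken path.

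At the northern minimum $n_\pm=\eps b+O(\eps^3)$. The relevant line is $(1-y)/n_+={\rm const}$, which becomes $y=1-\frac12bx$ as $\eps\to0$. By (\ref{square}), for $b<2$ it meets the curve $y^2=Q_0$ at
\be
x_J=\sqrt{(1-\tfrac14b^2)/\gamma}.
\ee
We take $\gamma>1/4$, which ensures that $y>0$ at this point. Then $x_J$ lies on the outgoing half of the continuous instanton. The jump instanton that starts there is the continuous one with its two ends cut off and replaced by straight lines.

If $S_J$ is the action of the broken path, we have
\be
\lim_{\eps\to0}(S_3^0-S_J)=2\int_0^{x_J}\left(\sqrt{Q_0}-1+\tfrac12bx\right)\frac{dx}x
=2\gamma\int_0^{x_J}\frac{x\,(x_J^2-x^2)}{\sqrt{Q_0}+1-\frac12bx}\,dx>0.
\label{excess}
\ee
For $b_c<b<2$ and small $\eps$, Eq.~(\ref{fe8}) shows that $-\hbar\ln\Delta_0\to S_3^0$. The jump instanton thus overestimates the splitting by the exponentially large factor $e^{(S_3^0-S_J)/\hbar}$. No prefactor that is a power of $j$ can repair this.

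For large $\gamma$ the right side of (\ref{excess}) is close to $(1-\frac14b^2)^2/4\gamma$, which is small. This presumably explains why the jump instanton agreed well with numerical diagonalization at $j=10$.

\section{Conclusion}

For an easy-axis spin with weak polynomial anisotropy, the instantons that matter are those passing through the nearest turning points. They all enter with the same weight when their actions are evaluated at the Bohr-Sommerfeld energy. In the quartic model of Fe$_8$ this supplies the exponent and prefactor of the non-oscillating splitting, and no discontinuous paths are needed.

The proof has some limits. We have not computed $\eps_0$, and do not claim that the value of $\eps$ for the real molecule lies below it. Nor have we treated nearest turning points that coalesce, or levels at the top of the barrier. For strong anisotropy the other sheets of the energy curve may take part in the tunnelling, and the selection rule may then need to be changed.

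\section{Appendix}

We first justify the description of the nearest zeros. The metric $|Q_0|^{1/2}|dx|/|x|$ is complete on $x\ne0$, and $x(\xi_0)$ is a local isometry. If $\ell$ were infinite, $x$ would be an entire function of $\kappa=e^{\xi_0/y_0}$. Since $P$ has degree at least one, it would obey $|x|=O(\ln^2|\kappa|)$, and so be constant. Thus $\ell$ is finite.

By completeness, $x$ extends continuously to the line $\re\xi_0=\ell$. It continues analytically across any point of this line where $Q_0\ne0$, so at least one point is mapped to a zero. Such points are isolated, because $\xi_0-\xi_0(x_a)\propto(x-x_a)^{(k+2)/2}$ near a zero of order $k$. Any path from the origin to a zero can be lifted to the half plane until it reaches the boundary. The zeros on the boundary are therefore precisely the nearest ones.

In the plane of $\ln x$ the metric is that of a holomorphic quadratic differential on a simply connected domain. For such a metric two points are joined by at most one geodesic \cite{strebel}. The image of a straight segment in the closed half plane is a geodesic, since at a zero it makes an angle of at least $\pi$ on each side. Hence $\xi_0\mapsto\ln x$ is one-to-one there, and $x(\kappa)$ is one-to-one on the closed disc.

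We now turn to the real orbit. On the complexified sphere
\be
H=-1+n_+n_-+V(\eps n_+,\eps n_-).
\ee
In the region $|n_\pm|<4$ this is a small perturbation of a nondegenerate quadratic form. The Morse lemma provides coordinates $U_\pm=n_\pm+O(\eps)$, complex conjugate on the real sphere, in which $H=E_{\rm min}+U_+U_-$. The part of the energy curve with $|U_\pm|<3$ and $y\approx y_0$ is therefore an annulus. The real orbit and the circle $|n_+|=2$ each go once round it.

The form $(1-y)\,dt=n_-\,dn_+/(1+y)$ is holomorphic on this annulus. Its integral round the real orbit is $i$ times the enclosed area, and its integral round the circle is $2\pi i(1-\bar y)$. This proves that $\bar y=y_0$.

Next vary $\eps$ at fixed $y_0$. The differential of $\partial_\eps\xi$ along the curve is
\be
\partial_\eps y\,dt=(\dot E_{\rm cl}-\partial_\eps H)\,\frac{dt}{\partial_yH}.
\ee
The form $dt/\partial_yH$ is $i$ times the time differential of the Hamiltonian flow, and is holomorphic on the annulus. The period of $\partial_\eps y\,dt$ vanishes, because $\bar y$ is fixed. Thus $\partial_\eps\xi$ is a single-valued holomorphic function, and $\langle\partial_\eps\xi\rangle$ may be computed as a time average over the real orbit.

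Finally, let $p(\eps)$ be a generic point of the real orbit, moving smoothly with $\eps$. Differentiating $\Xi=\re(\xi+G)$ at this point gives
\be
\frac{d\Xi}{d\eps}=\re\partial_\eps\xi(p)+\re\left(in_z\frac{d\phi(p)}{d\eps}\right)=\re\partial_\eps\xi(p).
\ee
So $\re\partial_\eps\xi$ is constant on the real orbit, and its time average is $d\Xi/d\eps$. This is Eq.~(\ref{classical}).

\begin{thebibliography}{99}

\bibitem{ws} W. Wernsdorfer and R. Sessoli, Science {\bf 284}, 133 (1999).

\bibitem{garg93} A. Garg, Europhys. Lett. {\bf 22}, 205 (1993).

\bibitem{gkps} A. Garg, E. Kochetov, K.-S. Park, and M. Stone, J. Math. Phys. {\bf 44}, 48 (2003); cond-mat/0111139.

\bibitem{enz} M. Enz and R. Schilling, J. Phys. C {\bf 19}, 1765 (1986).

\bibitem{belinicher} V. I. Belinicher, C. Providencia, and J. da Providencia, J. Phys. A {\bf 30}, 5633 (1997).

\bibitem{garg01} A. Garg, Phys. Rev. B {\bf 64}, 094413 (2001); cond-mat/0003114.

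\bibitem{kg1} E. Ke\c{c}ecio\u{g}lu and A. Garg, Phys. Rev. Lett. {\bf 88}, 237205 (2002); cond-mat/0111143.

\bibitem{kg2} E. Ke\c{c}ecio\u{g}lu and A. Garg, Phys. Rev. B {\bf 67}, 054406 (2003); cond-mat/0207115.

\bibitem{bruno} P. Bruno, Phys. Rev. Lett. {\bf 96}, 117208 (2006); quant-ph/0511186.

\bibitem{li} F. Li and A. Garg, {\it Lost and found: The missing diabolical points in the Fe$_8$ molecular magnet}, arXiv:1011.4326.

\bibitem{tabrizi} S. Ghassemi Tabrizi, {\it Hidden symmetry at the diabolical points of a biaxial spin}, arXiv:2607.26308.

\bibitem{deleporte} A. Deleporte, {\it WKB eigenmode construction for analytic Toeplitz operators}, arXiv:1901.07215.

\bibitem{duraffour} A. Duraffour and N. Raymond, {\it An example of accurate microlocal tunneling in one dimension}, arXiv:2407.03747.

\bibitem{garanin} D. A. Garanin, J. Phys. A {\bf 24}, L61 (1991).

\bibitem{grigis} A. Grigis, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 20}, 641 (1987).

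\bibitem{pk} V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP {\bf 13}, 1207 (1961).

\bibitem{strebel} K. Strebel, {\it Quadratic Differentials} (Springer, Berlin, 1984). Uniqueness of geodesics is proved in \S14.

\bibitem{furry} W. H. Furry, Phys. Rev. {\bf 71}, 360 (1947).

\bibitem{olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~6, \S11.

\bibitem{kato} T. Kato, J. Phys. Soc. Japan {\bf 5}, 435 (1950).

\end{thebibliography}

\end{document}
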